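# Blowing up generalized corners by evaluating ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kottke proved that every refinement of the monoidal complex of a manifold with generalized corners is realized by a blow-up, which has a universal property and commutes with pull-back. We give a short, self-contained proof. A point of the blow-up is defined to be a point of the manifold together with values for certain ratios of b-functions. Maps then lift by an explicit formula, and one lemma gives both the smooth structure and the universal property. The only outside input is textbook convex geometry.

## 1. Introduction

Throughout, *manifold* means manifold with generalized corners in the sense of Joyce [J], and a *map* of manifolds is an interior b-map. The definitions are recalled in §2.

**Theorem 1** (Kottke [K, Theorems 3.7 and 3.10]). *Let $M$ be a manifold with embedded boundary faces, and let $\psi:\mathcal R\to\mathcal P_M$ be a refinement.*

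*(i) There is a manifold $[M;\mathcal R]$ with embedded boundary faces, connected if $M$ is, and a map $\beta:[M;\mathcal R]\to M$ that is a diffeomorphism of interiors, with $\mathcal P_{[M;\mathcal R]}\cong\mathcal R$ and $\beta_\natural\cong\psi$.*

*Moreover, for every map $f:N\to M$ from a manifold with embedded boundary faces:*

*(ii) If $f_\natural$ factors through $\psi$, then $f=\beta\tilde f$ for a unique map $\tilde f:N\to[M;\mathcal R]$.*

*(iii) The complex $\mathcal R'=\mathcal P_N\times_{\mathcal P_M}\mathcal R$ is a refinement of $\mathcal P_N$, and $[N;\mathcal R']$ is the fibre product $N\times_M[M;\mathcal R]$.*

*Properties (i) and (ii) determine $[M;\mathcal R]$ up to unique diffeomorphism over $M$.*

As in the abstract and the proof of [K], uniqueness includes the universal property. It must: the closed disc and the disc minus one boundary point both satisfy (i) for the trivial refinement.

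**Previous proofs.** Kottke and Melrose [KM] constructed blow-ups for smooth refinements of manifolds with ordinary corners. Gillam and Molcho [GM], following Kato [Ka], realize refinements within a general theory of log differentiable spaces and monoidal spaces. The most elementary proof of Theorem 1 that I know is Kottke's, which has five stages:

1. Glue affine toric pieces to blow up each local model.
2. Show that this commutes with localization.
3. Lift maps by a computation with exponent matrices.
4. Lift the transition functions and glue a second time.
5. Deduce (iii), using the b-tangent bundle, Joyce's theorem on transverse fibre products, and results on complexes from [KM].

**What is new.** We define the blow-up as a set, and the lift of a map by a formula, before choosing any chart. The inverse of each chart turns out to be itself a lift. Compatibility of charts is therefore a special case of smoothness of lifts, and Lemma 4 replaces stages 1–4. None of the tools in stage 5 is needed.

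The construction needs neither embedded faces nor finite subdivisions. With small changes it also treats non-saturated refinements, a case left open in [K]. That extension, in §5, is not needed for Theorem 1.

Several ingredients are borrowed. The charts are the usual toric ones, and characterizing a modification by the maps that lift to it is Kato's viewpoint [Ka]. Kato, Nakayama and Usui describe the points of real analytic log modifications by essentially the triples used below [KNU, §3.1]; see also [KU, §3.6]. Here that description is taken as the definition, and the theorem is derived from it. The formal deduction of (iii) from a universal property follows [K].

The example to keep in mind is the quadrant with coordinates $s,t$, subdivided along the diagonal. A point of the blow-up over the corner is a choice of value in $[0,\infty]$ for the ratio $s/t$.

## 2. Definitions

### 2.1 Cones

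A *cone* in a lattice is the set of lattice points of a rational convex polyhedral cone. A *toric monoid* is a monoid isomorphic to a cone. It is *sharp* if it has no nonzero units. We write $\sigma^\circ$ for the relative interior of $\sigma$. Every cone is the disjoint union of the interiors of its faces.

Let $\sigma^\vee$ and $\sigma^\perp$ be the sets of elements of the dual lattice that are nonnegative, respectively zero, on $\sigma$. We use these standard facts ([F, §1.2], [R, §§6, 11]).

* **(C1)** Cones are finitely generated, $\sigma^\vee$ is a cone, and $\sigma^{\vee\vee}=\sigma$. The cone $\sigma$ is sharp if and only if $\sigma^\vee$ generates the dual lattice.
* **(C2)** The rule $\tau\mapsto S=\sigma^\vee\cap\tau^\perp$ is a bijection from faces of $\sigma$ to faces of $\sigma^\vee$, with inverse $S\mapsto\sigma\cap S^\perp$. Also $\tau^\vee=\sigma^\vee-S$.
* **(C3)** A point $w\in\sigma$ is interior if and only if every $m\in\sigma^\vee$ vanishing at $w$ vanishes on $\sigma$.
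* **(C4)** If $\sigma^\circ\cap\tau^\circ=\emptyset$, there is $m\in\sigma^\vee\cap(-\tau^\vee)$ that is not identically zero on $\sigma\cup\tau$.
* **(C5)** Given homomorphisms of cones $\sigma\to V\leftarrow\tau$, the set $\sigma^\circ\times_V\tau^\circ$, if nonempty, is the interior of the cone $\sigma\times_V\tau$.

### 2.2 Manifolds and orders of vanishing

Let $P$ be a cone generating a lattice $L$. Put $X_P=\operatorname{Hom}(P,[0,\infty))$, where $[0,\infty)$ is a monoid under multiplication. Give $X_P$ the weakest topology making the *monomials* $\chi^p(x)=x(p)$ continuous.

A function is *smooth* if it is locally a smooth function of finitely many monomials. It is a *b-function* if it is locally $h\chi^p$ with $h$ smooth and positive. A *map* is a continuous function that pulls local b-functions back to b-functions. A *manifold* is a second countable Hausdorff space with an atlas of open subsets of spaces $X_P$ whose transition functions are maps. Directly from the definitions,

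$$g:N\to X_P\text{ is a map}\iff \chi^p\circ g\text{ is a b-function for every }p\in P.\tag{1}$$

The *support* $S(x)=\{p:x(p)>0\}$ of $x\in X_P$ is a face of $P$. Let $\tau(x)=P^\vee\cap S(x)^\perp$ be the dual face. By (C2), the points with $\tau(x)=\tau$ form the set

$$X_P(\tau)=\operatorname{Hom}(\tau^\perp,(0,\infty)),$$

which is a real vector space in logarithmic coordinates. The *interior* of $X_P$ is $X_P(0)$. It is the set where all b-functions are positive, so maps preserve interiors.

Given $x$, extend $x|_{S(x)}$ to a homomorphism $z:L\to(0,\infty)$. For any $w\in\tau(x)^\circ$, the interior points

$$z_t(p)=t^{w(p)}z(p)\tag{2}$$

tend to $x$ as $t\to0$, by (C2) and (C3). Thus the interior is dense. Multiplying $z_t$ by the indicator function of $P\cap\tau^\perp$ shows likewise that $x$ is in the closure of $X_P(\tau)$ for every face $\tau$ of $\tau(x)$.

For a point $x$ of a manifold, define:

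* $B_x$, the multiplicative monoid of germs of b-functions at $x$;
* $K_x$, the group of their ratios, viewed as germs of functions on the interior;
* $V_x=\operatorname{Hom}(B_x,\mathbb N)$, the *normal monoid*.

In a chart, $K_x$ consists of the germs $h\chi^m$ with $m\in L$ and $h$ smooth and positive. Each $v\in V_x$ extends to a homomorphism $K_x\to\mathbb Z$, which we think of as an order of vanishing. The following basic fact is essentially in [J, §3.4].

**Lemma 2.** *(a) In a chart, $v\mapsto(m\mapsto v(\chi^m))$ identifies $V_x$ with $\tau(x)\subset L^*$.*

*(b) A ratio $b\in K_x$ lies in $B_x$ if and only if $v(b)\ge0$ for all $v\in V_x$. In that case, $b(x)>0$ if and only if $v(b)=0$ for all $v\in V_x$.*

*Proof.* (a) Each $v\in V_x$ kills the units of $B_x$. These include the positive smooth germs, in particular $\chi^s$ for $s\in S(x)$. So $V_x$ injects into $\tau(x)$.

Conversely, for $v\in\tau(x)$ we must show that $v(h\chi^m)=v(m)$ is well defined. If $\chi^m$ has a finite positive limit at $x$, evaluating along (2) gives $w(m)=0$ for every $w\in\tau(x)^\circ$. Hence $m\in\tau(x)^\perp$, as required.

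(b) If all orders of $b=h\chi^m$ are nonnegative, then $m\in\tau(x)^\vee=P-S(x)$. So $b=h'\chi^p$ with $p\in P$ and $h'$ smooth and positive. The converse is trivial. Finally, $b(x)>0$ means $p\in S(x)=P\cap\tau(x)^\perp$. ∎

A map $f$ induces $f^*:K_{f(y)}\to K_y$ and, dually, $f_*:V_y\to V_{f(y)}$. By Lemma 2 and (C3), an element $w\in V_y$ is interior exactly when $w(b)>0$ for all $b\in B_y$ vanishing at $y$. Hence

$$f_*(V_y^\circ)\subset V_{f(y)}^\circ.\tag{3}$$

In charts we have $f^*\chi^m=h_m\chi^{\mu(m)}$ near $y$, for a linear $\mu$ chosen on a basis. So at all points near $y$, the homomorphism $f_*$ is a restriction of the transpose of $\mu$. In particular, for $y'$ close to $y$, the face inclusions $V_{y'}\subset V_y$ given by a chart are independent of the chart and commute with $f_*$.

### 2.3 Monoidal complexes

A *monoidal complex* is a category of toric monoids in which each arrow is an isomorphism onto a face, and each face of each object is the image of exactly one arrow.

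A *morphism* of complexes maps each object by a homomorphism into an object of the target, over which it is said to *lie*. It must take interiors into interiors and be compatible with arrows. It is a *refinement* if these homomorphisms are injective and the interior of each target object is the disjoint union of the images of the interiors of the objects lying over it.

The *codimension* of $x\in M$ is the rank of $V_x$. The *strata*, or interiors of boundary faces, are the connected components of the sets of constant codimension.

Call a chart $O\subset X_P$ *centred at* $x$ if $V_x=P^\vee$ and every $O\cap X_P(\tau)$ is connected. Such charts exist. First replace $P$ by $P-S(x)$, whose model space is an open neighbourhood of $x$ in $X_P$, with the same smooth structure by (1). Then cut out $O$ by finitely many inequalities $a<\chi^p<c$, which are convex on each $X_P(\tau)$.

Each face $\tau$ of $V_x$ thus determines a stratum, namely the one containing $O\cap X_P(\tau)$. Having *embedded boundary faces* means that distinct faces of $V_x$ always determine distinct strata. In that case the monodromy of the monoids $V_x$ along a stratum $F$ fixes every ray, so it is trivial. We write $V_F$ for the common monoid.

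The complex $\mathcal P_M$ has objects $V_F$, and its arrows are the inclusions $V_{x'}\subset V_x$, for $x'$ in a chart centred at $x$. There is at most one arrow between two objects. By (3) and the remark following it, a map $f$ sends strata into strata, and the homomorphisms $f_*$ form a morphism $f_\natural$. This is the functor of [K], where $V_F$ is written $W(F)^\vee$.

## 3. The construction

A *subdivision* of a sharp cone $V$ is a set $\Sigma$ of cones in $V$, closed under taking faces, whose interiors partition $V$. Since every point of a cone is interior to one of its faces,

$$\sigma,\rho\in\Sigma,\quad\sigma^\circ\cap\rho\neq\emptyset\quad\Longrightarrow\quad\sigma\text{ is a face of }\rho.\tag{4}$$

A *subdivision of a manifold* $M$ is a family of subdivisions $\Sigma_x$ of the $V_x$ such that $M$ is covered by *adapted charts*. These are charts $O\subset X_P$ with a subdivision $\Sigma$ of $P^\vee$ satisfying

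$$\Sigma_x=\{\sigma\in\Sigma:\sigma\subset V_x\}\qquad\text{for all }x\in O.$$

A map $f:N\to M$ is *admissible* if each $f_*V_y$ is contained in a member of $\Sigma_{f(y)}$. In this section no manifold is assumed to have embedded faces.

**Theorem 3.** *For every subdivision of $M$ there is a manifold $\widetilde M$ and a map $\beta:\widetilde M\to M$ that is a diffeomorphism of interiors and has the following property. A map $f:N\to M$ factors through $\beta$ if and only if it is admissible, and the factorization is then unique.*

### Points

For $\sigma\in\Sigma_x$, put

$$B_x^\sigma=\{b\in K_x: v(b)\ge0\text{ for all }v\in\sigma\}\supset B_x.$$

Let $\widetilde M$ be the set of triples $(x,\sigma,\xi)$, where $x\in M$, $\sigma\in\Sigma_x$, and $\xi:B_x^\sigma\to[0,\infty)$ is a multiplicative homomorphism such that

* **(P1)** $\xi(b)=b(x)$ for $b\in B_x$;
* **(P2)** $\xi(b)>0$ if and only if $v(b)=0$ for all $v\in\sigma$.

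We call $\sigma$ the *cone* of the triple, and set $\beta(x,\sigma,\xi)=x$.

### Lifts

Let $f:N\to M$ be admissible, and let $y\in N$ and $w\in V_y^\circ$. Let $\sigma\in\Sigma_{f(y)}$ be the member whose interior contains $f_*w$.

By (4), $\sigma$ is a face of every member containing $f_*V_y$. So $f_*^{-1}(\sigma)$ is a face of $V_y$. It contains $w$, so it is all of $V_y$. Thus $\sigma$ is the smallest member containing $f_*V_y$. Define

$$\boxed{\ \tilde f(y)=\bigl(f(y),\ \sigma,\ b\mapsto(f^*b)(y)\bigr).\ }$$

This makes sense: for $b\in B^\sigma_{f(y)}$, all orders of $f^*b$ are nonnegative, so $f^*b\in B_y$ by Lemma 2. Condition (P1) is clear. Condition (P2) holds because, by Lemma 2 and (C3),

$$(f^*b)(y)>0\iff(f_*w)(b)=0\iff v(b)=0\text{ for all }v\in\sigma.$$

### Charts

Fix an adapted chart $O\subset X_P$ and a cone $\rho\in\Sigma$. Put $Q=\rho^\vee$, so that $P\subset Q\subset L$. Let $Y_\rho\subset X_Q$ be the open set of points whose restriction to $P$ lies in $O$, and let $\pi:Y_\rho\to O\subset M$ be the restriction map.

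Since $\pi^*\chi^m=\chi^m$, the homomorphism $\pi_*:V_z\to V_{\pi(z)}$ is an inclusion of cones in $L^*$. The cone $V_z$ is a face of $Q^\vee=\rho$, so it belongs to $\Sigma$ and hence to $\Sigma_{\pi(z)}$. Therefore $\pi$ is admissible, and $\tilde\pi(z)$ has cone $V_z$.

Define

$$U_\rho=\{(x,\sigma,\xi)\in\widetilde M:x\in O,\ \sigma\subset\rho\},\qquad\kappa(x,\sigma,\xi)=\bigl(q\mapsto\xi(\chi^q)\bigr)\in X_Q.$$

By (P1), $\kappa$ takes $U_\rho$ into $Y_\rho$, and $\pi\kappa=\beta$.

**Lemma 4.** *(a) For every admissible $f$, the set $\tilde f^{-1}(U_\rho)$ is open, and $\kappa\tilde f$ is a map on it.*

*(b) The function $\kappa:U_\rho\to Y_\rho$ is a bijection with inverse $\tilde\pi$.*

*Proof.* (a) Let $q_1,\dots,q_n$ generate $Q$. For $y\in f^{-1}(O)$,

$$\tilde f(y)\in U_\rho\iff f_*V_y\subset\rho\iff f^*\chi^{q_1},\dots,f^*\chi^{q_n}\in B_y.$$

The first equivalence follows from (4), and the second from $\rho=Q^\vee$ and Lemma 2. The last condition is open in $y$. Where it holds, $\chi^q\circ\kappa\tilde f=f^*\chi^q$ is a b-function for every $q\in Q$. Now apply (1).

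(b) We have $\kappa\tilde\pi(z)(q)=(\pi^*\chi^q)(z)=z(q)$, so $\kappa\tilde\pi=\mathrm{id}$. It remains to recover a triple from its image $z=\kappa(x,\sigma,\xi)$.

First, $x=\pi(z)$. Next, $\sigma$ is a face of $\rho$ by (4), and $S(z)=Q\cap\sigma^\perp$ by (P2). So (C2) determines $\sigma$ and gives $\sigma^\vee=Q-S(z)$. Every $b\in B_x^\sigma$ is therefore $h\chi^{q-s}$ with $q\in Q$ and $s\in S(z)$, and then $\xi(b)=h(x)z(q)/z(s)$. ∎

### Proof of Theorem 3

*The atlas.* The sets $U_\rho$, over all adapted charts, cover $\widetilde M$. If $\kappa'$ comes from another adapted chart and cone, then $\kappa'\kappa^{-1}=\kappa'\tilde\pi$. By Lemma 4(a), this is a map defined on an open set. So the $\kappa$ form an atlas, and we give $\widetilde M$ the topology it defines. Countably many adapted charts cover $M$, and each $\Sigma$ is countable, so $\widetilde M$ is second countable. In charts $\beta$ is $\pi$, so $\beta$ is a map, and

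$$\beta_*\text{ identifies }V_{(x,\sigma,\xi)}\text{ with }\sigma.\tag{5}$$

*The Hausdorff property.* Since $M$ is Hausdorff, it suffices to separate distinct points $(x,\sigma,\xi)$ and $(x,\tau,\eta)$. Choose an adapted chart containing $x$. If $\sigma=\tau$, both points lie in the Hausdorff open set $U_\sigma$.

Otherwise take $m$ as in (C4), by symmetry not identically zero on $\sigma$. Evaluation on $\chi^m$ is a continuous function $u\ge0$ on $U_\sigma$, and evaluation on $\chi^{-m}$ is a continuous function $u'\ge0$ on $U_\tau$. On the overlap $uu'=1$, and $u$ vanishes at the first point by (P2). For $c>\eta(\chi^{-m})$, the open sets $\{u<1/c\}$ and $\{u'<c\}$ separate the two points.

*Interiors.* By (5), the interior of $\widetilde M$ over $O$ is $U_0$. For $\rho=0$ we have $Q=L$, and $\pi$ is the inclusion of the interior of $O$. So $\beta$ is a diffeomorphism of interiors.

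*The universal property.* If $f$ is admissible, then $\tilde f$ is a map by Lemma 4(a), and $\beta\tilde f=f$. Conversely, any map factoring through $\beta$ is admissible by (5). Two lifts of $f$ agree on the dense interior of $N$, hence everywhere. ∎

## 4. Proof of Theorem 1

### A refinement gives a subdivision

Let $x$ lie in the stratum $F$. Each $R\in\mathcal R$ lying over a face of $V_F$ embeds in $V_x=V_F$. Let $\Sigma_x$ be the set of images. It is closed under taking faces, because $\psi$ is a morphism of complexes.

Apply the refinement condition to every face of $V_x$. It shows that the interiors of these $R$ partition $V_x$, so (4) holds. In particular, each $\sigma\in\Sigma_x$ comes from exactly one $R$, which we call its *label*. Distinct members of $\Sigma_x$ have distinct labels, since $\mathcal P_M$ has at most one arrow between two objects.

Each $\sigma\in\Sigma_x$ contains every lattice point $v$ of the real cone it spans, and so is a cone. Indeed, $nv\in\sigma$ for some $n\geq 1$, and $v\in\tau^\circ$ for some $\tau\in\Sigma_x$. Then $nv\in\tau^\circ\cap\sigma$, so $\tau\subset\sigma$ by (4).

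Let $O$ be a chart centred at $x$, and let $x'\in O$. Then $\Sigma_{x'}\subset\Sigma_x$, with the same labels. The interiors of the members of $\Sigma_{x'}$ already cover $V_{x'}$, so no other member of $\Sigma_x$ lies in $V_{x'}$. Thus $O$ is adapted, with $\Sigma=\Sigma_x$.

We define $[M;\mathcal R]=\widetilde M$ using Theorem 3.

### Proof of (i)

For $R$ lying over $V_F$, let $Z_R\subset\widetilde M$ be the set of triples whose cone has label $R$. These sets partition $\widetilde M$. By (3) and (5), every triple has $\sigma^\circ\subset V_x^\circ$, so $\beta(Z_R)\subset F$.

Take a chart $O$ centred at $x\in F$, and put $\rho=\psi(R)\subset V_x$. Then $\kappa$ identifies the part of $Z_R$ over $O$ with $Y_\rho\cap X_Q(\rho)$, while $F\cap O=O\cap X_P(V_x)$. Since $\rho^\circ\subset V_x^\circ$, we have $P\cap\rho^\perp=V_x^\perp$ by (C3). So on $Z_R$ the map $\beta$ is given by the restriction

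$$\operatorname{Hom}(\rho^\perp,(0,\infty))\longrightarrow\operatorname{Hom}(V_x^\perp,(0,\infty)).$$

In logarithmic coordinates this is a surjective linear map. Hence $Z_R\to F$ is a fibre bundle with Euclidean fibres, and $Z_R$ is nonempty and connected.

The points of $Z_R$ have codimension $\operatorname{rank}R$, and all other points of $U_\rho$ have smaller codimension. Thus $Z_R$ is open in the set of points of its codimension. It follows that the $Z_R$ are exactly the strata of $\widetilde M$.

In the chart $U_\rho$, a face $\tau$ of $\rho$ determines the stratum $Z_{R'}$, where $R'$ is the label of $\tau$. Distinct faces have distinct labels, so $\widetilde M$ has embedded boundary faces. By (5), $\beta_*$ identifies $V_{Z_R}$ with $\psi(R)\cong R$. It identifies the arrow $V_{Z_{R'}}\to V_{Z_R}$ with the inclusion $\tau\subset\rho$, which is the arrow $R'\to R$. Therefore $\mathcal P_{\widetilde M}\cong\mathcal R$ and $\beta_\natural\cong\psi$.

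If $M$ is connected, then so is its interior, because centred charts have connected dense interiors. Then $\widetilde M$ has a connected dense interior, and is connected.

### Proof of (ii) and uniqueness

If $f_\natural$ factors through $\psi$, then each $f_*V_y$ lies in some $\psi(R)$. So $f$ is admissible, and Theorem 3 gives (ii).

Two blow-downs satisfying (i) and (ii) lift uniquely through each other. Both composites are identities, again by uniqueness of lifts.

### Proof of (iii)

We first describe $\mathcal R'$, as in [KM]. Its objects are the pairs $(V_G,R)\in\mathcal P_N\times\mathcal R$ lying over a common $V_F$ for which $V_G^\circ\times_{V_F}R^\circ$ is nonempty. The monoid of such a pair is

$$V_G\times_{V_F}R\cong f_*^{-1}(\psi(R))\subset V_G,$$

and its interior is $V_G^\circ\times_{V_F}R^\circ$ by (C5). Arrows are pairs of arrows.

This is a complex. Given a face $T$ of an object, choose $(v,r)\in T^\circ$. Then $v$ and $r$ are interior to unique faces of $V_G$ and $R$. Both of these lie over the face of $V_F$ whose interior contains $f_*v=\psi(r)$. They form the unique pair whose monoid has $(v,r)$ in its interior, that is, whose monoid is $T$.

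Two morphisms from a complex to $\mathcal P_N$ and $\mathcal R$ that agree in $\mathcal P_M$ factor uniquely through these pairs, object by object. So this complex is the fibre product $\mathcal R'$. It is a refinement of $\mathcal P_N$, because the preimages of the sets $\psi(R^\circ)$ partition each $V_G^\circ$.

Now let $k:Z\to N$ be a map from any manifold. We claim that

$$k\text{ is admissible for }\mathcal R'\iff fk\text{ is admissible for }\mathcal R.\tag{6}$$

Take $z\in Z$ and $w\in V_z^\circ$. By (3), $f_*k_*w$ is interior to a unique $\psi(R)$, and $k_*w$ is then interior to $f_*^{-1}(\psi(R))$. As shown in the construction of lifts, the two admissibility conditions at $z$ are

$$k_*V_z\subset f_*^{-1}(\psi(R))\qquad\text{and}\qquad f_*k_*V_z\subset\psi(R).$$

These are the same condition, which proves (6).

Let $\beta':[N;\mathcal R']\to N$ be the blow-down. By (6), $f\beta'$ lifts to a map $f':[N;\mathcal R']\to[M;\mathcal R]$. Suppose that $k:Z\to N$ and $l:Z\to[M;\mathcal R]$ satisfy $fk=\beta l$. Then $fk$ is admissible, so $k$ is admissible, and $k=\beta'k'$ for a unique $k'$. Moreover $f'k'=l$, since both lift $fk$. This is the universal property of $N\times_M[M;\mathcal R]$, even for test manifolds $Z$ whose faces are not embedded. ∎

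## 5. Complement: non-saturated refinements

A remark in [K] raises the possibility of allowing refinements such as $2\mathbb N\subset\mathbb N$, as [KM] does for ordinary corners. For this it is enough to adjoin roots of ratios.

**Proposition 5.** *Theorem 1 remains true if the partition condition on refinements is weakened to the following: each $v\in V_F^\circ$ has a positive multiple in $\psi(R^\circ)$ for exactly one $R$ lying over $V_F$.*

*Proof.* The members of $\Sigma_x$ are now toric submonoids that need not be cones in $L^*$. Their interiors are disjoint, so (4) still holds. Whenever we choose the member whose interior contains a given point, we first replace that point by a suitable multiple. The proof needs four further changes.

1. Enlarge $K_x$ by positive roots, to the germs $h\chi^m$ with $m\in L\otimes\mathbb Q$. Orders now take rational values. Replace "$v(b)\ge0$" by "$v(b)\in\mathbb N$" in Lemma 2(b) and in the definition of $B_x^\sigma$. Lemma 2(b) remains true. Indeed, $V_x$ generates a direct summand of $L^*$, so any $m$ with values in $\mathbb N$ on $V_x$ lies in $V_x^\vee+(V_x^\perp\otimes\mathbb Q)$. The second summand contributes a root of a positive smooth function, which is again positive and smooth.

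2. For the chart of $\rho$, choose a finite-index sublattice of $L^*$ having the group generated by $\rho$ as a direct summand. Take $L^*$ itself when $\rho=0$. Then $\rho$ is a cone in this sublattice. Form $Q=\rho^\vee$ and $\rho^\perp$ in the dual lattice, which lies between $L$ and $L\otimes\mathbb Q$. We have $P\subset Q$ and $\rho=\{v\in L^*:v(Q)\subset\mathbb N\}$, which is what Lemma 4(a) uses.

3. In Lemma 4(b), some positive power of $b$ has the form $h\chi^{q-s}$. This determines $\xi(b)$, because $\xi(b)\ge0$.

4. In the Hausdorff argument, apply (C4) to the cones in $L^*$ spanned by $\sigma$ and $\tau$. Their interiors are disjoint, since a common interior point would have a multiple in $\sigma^\circ\cap\tau^\circ$.

All other steps are unchanged. ∎

## References

[F] W. Fulton, *Introduction to Toric Varieties*, Ann. of Math. Studies 131, Princeton University Press, 1993.

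[GM] W. D. Gillam and S. Molcho, *Log differentiable spaces and manifolds with corners*, arXiv:1507.06752.

[J] D. Joyce, *A generalization of manifolds with corners*, Adv. Math. 299 (2016), 760–862; arXiv:1501.00401.

[Ka] K. Kato, *Toric singularities*, Amer. J. Math. 116 (1994), 1073–1099.

[KNU] K. Kato, C. Nakayama and S. Usui, *Classifying spaces of degenerating mixed Hodge structures, II: Spaces of SL(2)-orbits*, Kyoto J. Math. 51 (2011), 149–261; arXiv:1011.4347.

[KU] K. Kato and S. Usui, *Classifying Spaces of Degenerating Polarized Hodge Structures*, Ann. of Math. Studies 169, Princeton University Press, 2009.

[K] C. Kottke, *Blow-up in manifolds with generalized corners*, Int. Math. Res. Not. IMRN (2018); arXiv:1509.03874.

[KM] C. Kottke and R. B. Melrose, *Generalized blow-up of corners and fiber products*, Trans. Amer. Math. Soc. 367 (2015), 651–705.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
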